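\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{Recognition of collapsible clique complexes is NEXP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that deciding whether the clique complex of a given graph is collapsible is NEXP-complete. For graphs with $n$ vertices the problem takes nondeterministic time $2^{\Theta(n)}$, and $n^{\Theta(d)}$ when the dimension is at most $d$. These bounds are unconditional. They strengthen Tancer's theorem that collapsibility is NP-complete, which we recover in dimension $3$.
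\end{abstract}

\section{Introduction}

No algorithm can decide whether a finite simplicial complex is contractible. A standard substitute is Whitehead's collapsibility: one removes pairs of faces without changing the homotopy type, and tries to end with a single vertex. Tancer~\cite{Tan16} proved that recognizing collapsible complexes is NP-complete, already in dimension $3$.

In that theorem the input lists all faces. Many complexes that one would like to collapse have a much shorter description. The main example is the \emph{clique complex} $\Cl(G)$ of a graph $G$, whose faces are the cliques of $G$. We determine the complexity of the problem for this input.

\begin{theorem}\label{t:main}
Given a graph $G$, it is NEXP-complete to decide whether $\Cl(G)$ is collapsible. The problem remains NEXP-hard under the promise that $\Cl(G)$ is contractible.
\end{theorem}

Since $\mathrm{NP}\ne\mathrm{NEXP}$, the problem is not in NP. Thus no system of certificates for collapsibility of clique complexes can be checked in time polynomial in the size of the graph.

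Membership in NEXP is clear, as we may list the cliques and guess the collapses. For a graph with $n$ vertices this takes nondeterministic time $2^{O(n)}$, and $n^{O(d)}$ if $\dim\Cl(G)\le d$. Both bounds are optimal up to the constant in the exponent.

\begin{theorem}\label{t:time}
There is $\varepsilon>0$ with the following properties.
\begin{enumerate}
\item No nondeterministic algorithm decides collapsibility of $\Cl(G)$ in time $O(2^{\varepsilon n})$.
\item For every fixed $d\ge3$, the problem restricted to $\dim\Cl(G)\le d$ is NP-complete. For all sufficiently large $d$, no nondeterministic algorithm solves it in time $O(n^{\varepsilon d})$.
\end{enumerate}
\end{theorem}

The case $d=3$ contains Tancer's theorem, which our proof does not use.

\heading{Previous work.}
Tancer's reduction develops that of Malgouyres and Franc\'es~\cite{MF08} for collapsing a $3$-complex to a $1$-complex. Paolini~\cite{Pao18} settled the problem of collapsing a $d$-complex to a $k$-complex for all fixed $d$ and $k$. Pat\'ak and Tancer~\cite{PT22} proved NP-hardness for complexes embeddable in $\mathbb R^3$. All these results concern problems in NP. We know of no earlier bound beyond NP-hardness for collapsibility of clique complexes.

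More is known about their homology. Deciding whether a given homology group of $\Cl(G)$ vanishes was shown to be hard by Adamaszek and Stacho~\cite{AS16} and by Crichigno and Kohler~\cite{CK24}, and to be PSPACE-complete by Rudolph~\cite{Rud24}. So collapsibility is strictly harder than homology unless $\mathrm{PSPACE}=\mathrm{NEXP}$. Many NP-complete problems become NEXP-complete when the instance is described by a circuit~\cite{PY86}. That principle does not apply here, since a graph can only forbid pairs of vertices.

\heading{Links to discrete Morse theory.}
A complex is collapsible exactly when it has a Morse matching with one critical face~\cite{For98,JP06}. Bauer and Rathod~\cite{BR19} deduced from Tancer's theorem that the least number of critical faces is NP-hard to approximate. For clique complexes we obtain an exponential gap. It is again optimal up to $\varepsilon$, because there are at most $2^n$ faces.

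\begin{theorem}\label{t:morse}
There is $\varepsilon>0$ such that it is NEXP-hard to distinguish graphs $G$ with $\Cl(G)$ collapsible from graphs for which every Morse matching on $\Cl(G)$ has at least $2^{\varepsilon n}$ critical faces.
\end{theorem}

\heading{Links to shape reconstruction.}
Vietoris--Rips complexes are collapsed in order to reconstruct shapes from samples~\cite{AL15}. Every clique complex of a connected graph is the Vietoris--Rips complex of the graph metric at scale $1$. Hence our results also hold for Vietoris--Rips complexes of finite metric spaces.

\heading{Other input formats.}
The construction also applies to an input longer than the list of faces, and to the list of facets (maximal faces).

\begin{theorem}\label{t:formats}
\leavevmode
\begin{enumerate}
\item Collapsibility remains NP-complete if a complex on $n$ vertices is given by its characteristic vector of length $2^n$. Under the exponential time hypothesis~\cite{IP01}, it cannot be decided in time $2^{2^{o(n)}}$.
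\item It is NEXP-complete to decide whether a simplex collapses to a subcomplex given by its facets.
\item It is PSPACE-hard to decide whether a complex given by its facets is collapsible.
\end{enumerate}
\end{theorem}

The bound in item 1 matches the time $2^{2^{O(n)}}$ of exhaustive search. In item 3 we do not determine the exact complexity; see Section~\ref{s:conclusion}.

\section{Preliminaries}

\heading{Simplicial complexes.}
Complexes are finite and abstract, and they contain the empty face. A complex is \emph{flag} if it is the clique complex of its $1$-skeleton. Unless stated otherwise, chains have coefficients in $\Z_2$ and are identified with sets of faces.

\heading{Collapsibility.}
An \emph{elementary collapse} removes a pair $(\tau,\sigma)$, where $\tau\neq\emptyset$ and $\sigma$ is the only face that properly contains $\tau$. A complex is \emph{collapsible} if such steps reduce it to a vertex. The larger steps allowed in~\cite{Tan16} are compositions of these.

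A \emph{removal sequence} removes all nonempty faces, each step being an elementary collapse or the deletion of one maximal face, called \emph{critical}. Every Morse matching gives a removal sequence with the same critical faces, and conversely~\cite{For98,JP06}. We may assume that the dimension of the largest face removed in a step never increases along the sequence. Indeed, if it increases between two consecutive steps, then no face of the first step contains a face of the second, and the steps can be swapped.

\heading{Collapsing in blocks.}
A family $U$ of finite sets is \emph{erasable} if it can be partitioned into pairs $(\tau_1,\sigma_1),(\tau_2,\sigma_2),\dots$ such that $\sigma_j$ is $\tau_j$ with one element added, and $\tau_i\not\subseteq\sigma_j$ whenever $i<j$. A subfamily $U$ of $K$ is \emph{open} in $K$ if every member of $K$ containing a member of $U$ lies in $U$. If $U$ is open in a complex $K$ and $\emptyset\notin U$, then $K$ collapses to $K\setminus U$ exactly when $U$ is erasable. Likewise, $K$ is collapsible exactly when it is erasable.

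We call $U$ \emph{brittle} if $U\setminus\{\tau\}$ is erasable for every $\tau\in U$ of maximum size. For families on disjoint ground sets we write $U*V=\{\sigma\cup\eta:\sigma\in U,\ \eta\in V\}$. The following lemma is proved in Section~\ref{s:sequences}.

\begin{lemma}\label{l:product}
If $U$ is erasable, then so is $U*V$ for every $V$. If $U$ and $V$ are brittle, then so is $U*V$.
\end{lemma}

\section{The approach by Malgouyres, Franc\'es and Tancer}

In~\cite{MF08,Tan16} every variable of a formula has a $3$-dimensional gadget, which can free an edge for one of its two literals. Gadgets of dimension $2$ pass this information to the clauses. The other literal is freed only after all clauses have been satisfied. We keep this logic. Our variable gadget is the bipyramid of~\cite{PT22}, with a square in place of its triangle. Our other gadgets are discs glued in the manner of the dunce hat, as in~\cite{BR19}.

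We need exponentially many gadgets on few vertices. To this end we join each gadget with $k$ circles, the $i$th of which is chosen from a bouquet of $m$ circles. One gadget then acts at $m^k$ \emph{addresses}. Joins of bouquets were used to encode strings in~\cite{CK24,KK24}.

The difficulty is that collapses need not respect the join. A variable gadget joined with a sphere may be collapsed differently over different facets of the sphere, and so it may free both literals. We deal with this in two steps. An argument with chains shows that over any one facet, at most one literal is freed. Additional gadgets, the \emph{guard wires}, then block all facets but one.

\section{Programs and their schedules}

We reduce from an ordering problem. A \emph{program} $P$ has $k\ge0$ \emph{registers}, a set of \emph{digits} $\Sigma=\{0,\dots,m-1\}$ with $m\ge2$, a finite set of \emph{states}, and a list of \emph{instructions}. An \emph{address} is a vector $a\in\Sigma^k$, and $a[i\gets t]$ denotes $a$ with the $i$th entry replaced by $t$. An \emph{event} is a pair $(q,a)$ of a state and an address.

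A \emph{schedule} is a linear order $\prec$ of the events that meets the following requirements at every address $a$. In a wire, $i$ is a register and $R\subseteq\Sigma^2$.
\begin{center}
\begin{tabular}{ll}
instruction & requirement\\\hline
\emph{link} $(p\to q)$ & $(p,a)\prec(q,a)$\\
\emph{wire} $(p\to q;\,i,R)$ & $(p,a)\prec(q,a[i\gets t])$ whenever $(a_i,t)\in R$\\
\emph{disjunction} $(p,p'\to q)$ & $(p,a)\prec(q,a)$ or $(p',a)\prec(q,a)$\\
\emph{choice} $(p\to q,q')$ & $(p,a)\prec(q,a)$ or $(p,a)\prec(q',a)$
\end{tabular}
\end{center}
The states left of the arrow are \emph{sources}, and those right of it are \emph{targets}. We require that the states in one instruction are distinct, and that a target of a disjunction or a choice is a target of no other instruction. The size $|P|$ is the number of states and instructions plus $k(1+c)$, where $c$ is the number of choices.

Sections~\ref{s:construction}--\ref{s:sequences} prove the following.

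\begin{proposition}\label{p:real}
From a program $P$ we can compute, in time polynomial in $|P|$ and $m$, a graph with $O(m^2|P|)$ vertices whose clique complex $K(P)$ has dimension at most $2k+3$ and is collapsible if and only if $P$ has a schedule. If $k\ge1$, then $K(P)$ is contractible.
\end{proposition}

\heading{Circuits.}
A program is a \emph{circuit} if it has states $g$ and $u$ such that:
\begin{itemize}
\item every choice has the form $(u\to z^+,z^-)$;
\item the other instructions define an acyclic digraph on the states;
\item $g$ is connected to $u$ by a chain of $k$ wires, one on each register, all with $R=\Sigma^2$ (by a link if $k=0$). The states of this chain other than $g$ are targets of no other instruction.
\end{itemize}
An \emph{assignment} declares, for each choice and each address, one of $(z^+,a)$ and $(z^-,a)$ true and the other false. The remaining events are evaluated along the digraph. For a disjunction $(p,p'\to q)$, the event $(q,a)$ is true if and only if $(p,a)$ or $(p',a)$ is true. Any other event is true if and only if all events that a link or wire requires to precede it are true. In particular, it is true if there are none.

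\begin{lemma}\label{l:circuit}
A circuit has a schedule if and only if some assignment makes all events $(g,a)$ true.
\end{lemma}

\begin{proof}
Such an assignment also makes all $(u,a)$ true. List the true events first and then the false ones, each group in a topological order of the states. The requirements of links, wires and disjunctions hold by the rules of evaluation. Those of choices hold because the false one of $(z^\pm,a)$ comes after $(u,a)$.

Conversely, given a schedule, call an event \emph{early} if it precedes $(u,a)$ for all $a$. The chain makes every $(g,a)$ early. At most one of $(z^\pm,a)$ is early, so some assignment makes all early events of this form true. By induction along the schedule, all early events are true.
\end{proof}

\heading{Computations.}
Let $M$ be a nondeterministic one-tape Turing machine whose head moves in every step. We encode its runs by tilings in the usual way; see~\cite{vEB97}.

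\begin{proposition}\label{p:tiling}
Fix $M$. Given a word $w$ of length $\ell\ge1$ and integers $m\ge2$, $r\ge1$ with $N:=m^r>\ell$, we can compute a circuit of size $O(m(\ell+r))$ with $2r$ registers and $O(1)$ choices that has a schedule if and only if $M$ has a run of $N$ steps on a circular tape of $N$ cells, initially containing $w$ followed by blanks. The running time is polynomial in $\ell,m,r$, with an exponent independent of $M$.
\end{proposition}

\begin{proof}
A tile has bottom, top, left and right labels; side labels that we do not mention are empty. For every tape symbol $\gamma$ there is a tile with bottom and top $\gamma$. For every transition $(s,\gamma)\mapsto(s',\gamma',\mathrm R)$ there is a tile with bottom $(s,\gamma)$, top $\gamma'$ and right label $(s',\mathrm R)$. For all $s'$ and $\gamma$ there is a tile with bottom $\gamma$, top $(s',\gamma)$ and left label $(s',\mathrm R)$. Moves to the left are treated symmetrically.

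If the bottom labels of a cyclic row of matching tiles form a configuration, then the top labels form a successor, and every successor arises in this way. Thus runs of $N$ steps correspond to tilings of $\Z_N\times\{0,\dots,N-1\}$ whose bottom boundary is the initial configuration.

We read an address as a position $(x,y)$ written in base $m$. For every tile $\theta$ we introduce a choice $(u\to\theta^+,\theta^-)$. We use two further devices, each built from fresh states.

\emph{Increments.} Let $i_1,\dots,i_r$ be the registers of $x$, least significant first. Put $c_1=\theta^-$, and for $1\le j\le r$ add the wires
\[
(c_j\to\theta^{\rm h};\,i_j,\{(s,s+1):s<m-1\}),\qquad
(c_j\to c_{j+1};\,i_j,\{(m-1,0)\}).
\]
Add also the link $(c_{r+1}\to\theta^{\rm h})$. Exactly one chain of requirements leads from $(\theta^-,(x,y))$ to an event with state $\theta^{\rm h}$, and it ends at the address $(x+1\bmod N,y)$. So these two events have the same truth value. The same wires on the registers of $y$, without the link, give a state $\theta^{\rm v}$. The event $(\theta^{\rm v},(x,y+1))$ has the value of $(\theta^-,(x,y))$, and $(\theta^{\rm v},(x,0))$ is true.

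\emph{Decision trees.} Call $\theta$ \emph{forbidden} at $(x,y)$ if $y=0$ and the bottom label of $\theta$ is not the $x$th entry of the initial configuration. A decision tree tests this as follows. It reads the digits of $y$, stopping at a nonzero one. It then reads the digits of $x$, most significant first, until it knows $x$ or knows that $x\ge\ell$. The tree has at most $r+\sum_{j=1}^r\lceil\ell/m^j\rceil\le\ell+2r$ inner vertices.

We make the inner vertices states, with root $\theta^-$. We identify the leaves answering ``forbidden'' with $g$ and discard the other leaves. An edge taken on digit $s$ in register $i$ becomes a wire on $i$ with $R=\{(s,s)\}$. As a result, $(g,a)$ can be true only if $(\theta^-,a)$ is true or $\theta$ is not forbidden at $a$.

Finally, using disjunctions, we form the following clauses and link each of them to $g$:
\begin{itemize}
\item $\bigvee_\theta\theta^+$;
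\item $\theta_1^{\rm h}\vee\theta_2^-$ whenever the right label of $\theta_1$ differs from the left label of $\theta_2$;
\item $\theta_1^{\rm v}\vee\theta_2^-$ whenever the top label of $\theta_1$ differs from the bottom label of $\theta_2$.
\end{itemize}
Given a tiling, declare $(\theta^+,a)$ true exactly for the tile $\theta$ at $a$. Then all $(g,a)$ are true. Conversely, if all $(g,a)$ are true, we get a tiling by placing at each $a$ any $\theta$ with $(\theta^+,a)$ true. Lemma~\ref{l:circuit} finishes the proof.
\end{proof}

\section{Construction of the reduction gadgets}\label{s:construction}

The complex $K(P)$ will be a subcomplex of a join of \emph{panels}. A panel has a \emph{base vertex} $o$ and is built from three kinds of gadgets.

\heading{Loops.}
A \emph{loop} is a $4$-cycle through $o$ whose other vertices lie on no other loop. One of the two neighbors of $o$ on it is its \emph{tip}. The loop consists of two paths from $o$ to the tip: the \emph{short arc}, with one edge, and the \emph{long arc}, with three.

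\heading{Discs.}
A \emph{disc} is specified by a loop $L$, its \emph{entry}, and a list $\gamma_1,\dots,\gamma_t$ of arcs of other loops. Let $u_1\dots u_h$ be the closed walk $L\gamma_1\gamma_1^{-1}\cdots\gamma_t\gamma_t^{-1}$, indexed modulo $h$. We add new vertices $z$, $b_j$, $c_j$ and, for every $j$, the triangles
\[
u_ju_{j+1}b_j,\qquad u_jb_{j-1}c_j,\qquad u_jb_jc_j,\qquad zb_{j-1}c_j,\qquad zb_jc_j.
\]
This is a triangulated $2$-disc whose boundary is glued along the walk.

\heading{Switches.}
A \emph{switch} is specified by a loop $E$, its \emph{entry}, and two other loops with tips $x$ and $y$. We add the join of the edge $xy$ with the cycle $E$, a solid octahedron. No loop is used by two switches.

\medskip
The faces $\emptyset$ and $\{o\}$ are \emph{basic}. The other faces of a panel are partitioned into \emph{parts}, one for each gadget, and we give a part the name of its gadget. A loop consists of its seven non-basic faces. A disc consists of the faces that contain one of its new vertices. A switch consists of the faces of the octahedron that lie in no loop. Discs and switches are open in the panel.

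\begin{lemma}\label{l:panel}
\leavevmode
\begin{enumerate}
\item Every panel is flag.
\item Loops and discs are brittle.
\item A switch is the disjoint union of the brittle family $\{\{x\}\cup e:e\in E\}$, called the \emph{cone at $x$}, and an erasable family that is open in the switch. The same holds for $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 2 and 3 are proved in Section~\ref{s:sequences}. For item 1, the neighbors of $z$, $c_j$ and $b_j$ induce cycles of lengths $2h$, $4$ and $5$, respectively, and these cycles are their links. So every clique containing a new vertex of a disc is a face. Any other clique is contained in one loop or in the vertex set of one octahedron. These are induced flag subcomplexes.
\end{proof}

\heading{The panels of a program.}
For every choice $(p\to q,q')$ and every register $i$ we introduce two \emph{guard wires}, $(p\to q;\,i,\mathrm{id})$ and $(p\to q';\,i,\mathrm{id})$. They impose no requirement on schedules, but in the construction they count as wires.

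We take disjoint panels $J_0,\dots,J_k$ with base vertices $o_0,\dots,o_k$. The panel $J_0$ has a loop $q$ for each state $q$, a loop $[\rho]$ for each wire $\rho$, and a loop $E_\chi$ for each choice $\chi$. For $i\ge1$ and each digit $t$, the panel $J_i$ has a \emph{plain} loop $t$, and a loop $t^\rho$ for each wire $\rho$ on register $i$.

For each choice $\chi=(p\to q,q')$ we add to $J_0$ a switch with entry $E_\chi$ on the loops $q$ and $q'$. For each state $p$ we add to $J_0$ a disc $A_p$ with entry $p$. Its list contains
\begin{itemize}
\item both arcs of $q$, for every link $(p\to q)$;
\item both arcs of $[\rho]$, for every wire $\rho$ with source $p$;
\item the short arc of $q$ for every disjunction $(p,p'\to q)$, and the long arc of $q$ for every disjunction $(p',p\to q)$;
\item both arcs of $E_\chi$ and the long arcs of $q$ and $q'$, for every choice $\chi=(p\to q,q')$.
\end{itemize}
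For each wire $\rho=(p\to q;\,i,R)$ and all digits $s,t$ we add the following discs.
\begin{center}
\begin{tabular}{llll}
disc & panel & entry & list\\\hline
$B_{\rho,s}$ & $J_i$ & $s$ & both arcs of every $t^\rho$ with $(s,t)\in R$\\
$C_\rho$ & $J_0$ & $[\rho]$ & both arcs of $q$\\
$F_{\rho,t}$ & $J_i$ & $t^\rho$ & both arcs of $t$ (only the long one if $\rho$ is a guard wire)
\end{tabular}
\end{center}

\heading{The graph.}
We declare the following pairs of parts from different panels \emph{compatible}, and no others.
\begin{itemize}
\item A plain loop of $J_i$ is compatible with every part of every other panel, except the discs $C_\rho$ for wires $\rho$ on register $i$.
\item For a wire $\rho$ with target $q$, each $t^\rho$ is compatible with $[\rho]$, $q$ and $C_\rho$. Each $B_{\rho,s}$ is compatible with $[\rho]$, and each $F_{\rho,t}$ with $q$.
\end{itemize}
Inspecting the two rules gives three properties.
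\begin{itemize}
\item[(P1)] Of two compatible parts, at least one is a loop.
\item[(P2)] If a disc or switch is compatible with a loop $L$, then so is every loop that it uses.
\item[(P3)] A part compatible with two of the three loops of a switch is compatible with the switch.
\end{itemize}
Our graph is the union of the $1$-skeleta of the panels, with the following additional edges. Each $o_i$ is adjacent to all vertices of the other panels. Two non-base vertices from different panels are adjacent if their parts are compatible. The graph has $O(m^2|P|)$ vertices. Let $K=K(P)$ be its clique complex.

\begin{lemma}\label{l:faces}
The faces of $K$ are the sets $\sigma_0\cup\dots\cup\sigma_k$ with $\sigma_i\in J_i$ such that the parts of the non-basic $\sigma_i$ are pairwise compatible.
\end{lemma}

\begin{proof}
Such a set is a clique by (P1) and (P2). Conversely, a clique meets each panel in a face by Lemma~\ref{l:panel}. A face in a loop or disc contains a vertex of that part, and a face in a switch contains non-base vertices of two of its loops. Together with (P3), this gives compatibility.
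\end{proof}

By (P1), at most one $\sigma_i$ lies in a disc or switch. Hence $\dim K\le d$, where from now on $d:=2k+3$.

\heading{Nodes and gates.}
Let $K_0$ be the subcomplex of faces with at least one basic $\sigma_i$. The other faces are partitioned into \emph{blocks} $X_0*\dots*X_k$, one for each tuple of pairwise compatible parts $X_i$ of $J_i$. Such a tuple is a \emph{node} if it consists of loops, and a \emph{gate} otherwise. By (P1) a gate contains exactly one disc or switch. Since these are open in their panels, the block of a gate is open in $K$.

Replacing the disc or switch by its entry is a bijection from gates to nodes. Indeed, here is the complete list, in which an address stands for a tuple of plain loops and $\rho=(p\to q;\,i,R)$.
\begin{center}
\begin{tabular}{ll}
node & its gate\\\hline
an event $(p,a)$ & $(A_p,a)$\\
$(E_\chi,a)$ & (the switch of $\chi$, $a$)\\
$([\rho],a)$ & $([\rho],a[i\gets B_{\rho,a_i}])$\\
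$([\rho],a[i\gets t^\rho])$ & $(C_\rho,a[i\gets t^\rho])$\\
$(q,a[i\gets t^\rho])$ & $(q,a[i\gets F_{\rho,t}])$
\end{tabular}
\end{center}

A \emph{key} of a node $(L_0,\dots,L_k)$ is a face $e_0\cup\dots\cup e_k$, where $e_i$ is an edge of $L_i$. Keys have dimension $d-2$, and different nodes have different keys. The block of a gate has dimension $d-1$ if the gate contains a disc, and $d$ if it contains a switch.

A node $v'$ whose gate contains a disc \emph{covers} a key of another node if some face in the block of this gate contains the key. From the lists of arcs we read off all coverings.
\begin{itemize}
\item[(R1)] For a link $(p\to q)$, the node $(p,a)$ covers all keys of $(q,a)$.
\item[(R2)] For a wire $\rho=(p\to q;\,i,R)$, each arrow in
\[
(p,a)\to([\rho],a)\to([\rho],a[i\gets t^\rho])\to(q,a[i\gets t^\rho])\to(q,a[i\gets t])
\]
means that the left node covers all keys of the right one. The second arrow is present only if $(a_i,t)\in R$. For a guard wire, the last arrow concerns only the keys with $e_i$ on the long arc.
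\item[(R3)] For a disjunction $(p,p'\to q)$, the node $(p,a)$ covers the keys of $(q,a)$ with $e_0$ on the short arc, and $(p',a)$ covers the others.
\item[(R4)] For a choice $\chi=(p\to q,q')$, the node $(p,a)$ covers all keys of $(E_\chi,a)$, and the keys of $(q,a)$ and $(q',a)$ with $e_0$ on the long arc.
\end{itemize}
The \emph{short key} of a node is the union of the short arcs of its loops. If $q$ is a target of a choice, then by (R2) and (R4) the short key is the only key of $(q,a)$ that is not covered.

\section{Collapsibility of $K(P)$}\label{s:collapse}

We now prove Proposition~\ref{p:real}.

\heading{Programs with a schedule.}
Fix a schedule $\prec$. We collapse $K$ in five steps.

\heading{Step 1.}
For every choice $(p\to q,q')$ and address $a$, we \emph{keep} $q$ if $(p,a)\prec(q,a)$. Otherwise we keep $q'$, and then $(p,a)\prec(q',a)$. By Lemmas~\ref{l:product} and~\ref{l:panel}, we can collapse away the block of the switch at $a$, except for the cone at the tip of the kept loop joined with the loops of $a$.

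We call what now remains of the block of the gate of $v$ the \emph{sheet} of $v$. Every sheet is open, brittle and $(d-1)$-dimensional. Each key of $v$ lies in exactly one face of the sheet of $v$. The sheet of a switch contains keys of just one other node, the kept event.

\heading{Step 2.}
We assign times to the nodes. The events get times $1,2,\dots$ in the order $\prec$. The nodes $([\rho],a)$ and $(E_\chi,a)$ get the time of $(p,a)$ plus $\frac14$, where $p$ is the source of $\rho$ or $\chi$. For a wire $\rho=(p\to q;\,i,R)$, let $j$ be the largest time of an event $(p,a[i\gets s])$ with $(s,t)\in R$, and let $j=0$ if there is none. The nodes $([\rho],a[i\gets t^\rho])$ and $(q,a[i\gets t^\rho])$ get times $j+\frac12$ and $j+\frac34$.

Every node $v$ has a key $\kappa(v)$ such that all other nodes whose sheets contain $\kappa(v)$ have smaller times than $v$. If $v=(q,a)$ for the target $q$ of a disjunction, take a key covered by a source that precedes $v$, as in (R3). If $v=(q,a)$ for a target $q$ of a choice $\chi$ with source $p$, take the short key. The only other sheet that may contain it is that of $(E_\chi,a)$; in that case $q$ is kept and $(p,a)\prec v$. For all other nodes, any key works by (R1), (R2) and (R4).

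\heading{Step 3.}
We process the nodes in the order of their times, breaking ties arbitrarily. Every face properly containing a key lies in a sheet. So when we reach $v$, the key $\kappa(v)$ is properly contained in exactly one face $\tau$, which belongs to the sheet of $v$. We collapse $(\kappa(v),\tau)$. The rest of the sheet is open and erasable, and we collapse it away.

\heading{Step 4.}
The block of each node is brittle by Lemmas~\ref{l:product} and~\ref{l:panel}. It has lost one key, and it is now open. We collapse away all these blocks and are left with $K_0$.

\heading{Step 5.}
Let $K_0^j$ be the subcomplex of faces with $\sigma_i$ basic for some $i\le j$. For $j\ge1$, the difference $K_0^j\setminus K_0^{j-1}$ has the form $\{\emptyset,\{o_j\}\}*V$, so it is erasable. Hence $K_0=K_0^k$ collapses to $K_0^0$. This is a cone with apex $o_0$, and it is collapsible.

\heading{Programs without a schedule.}
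We assume that $K$ is collapsible and construct a schedule. Take a removal sequence whose only critical face is a vertex and in which the $d$-faces are removed first.

For a node $v$, let $S_v$ be the sum of its keys. We define a $(d-1)$-chain $W_v$, the \emph{wall} of $v$. If the gate of $v$ contains a disc, $W_v$ is the sum of the $(d-1)$-faces of its block. If it contains a switch with tips $x,y$, we start with the sum of the $(d-1)$-faces in the join of the cone at $x$ with the loops of the address. Every listed arc is traversed twice, so in both cases
\begin{equation}\label{e:wall}
\partial W_v=S_v.
\end{equation}
Whenever the sequence collapses a pair $(\tau,\sigma)$ with $\dim\sigma=d$ and $\tau\in W_v$, we replace $W_v$ by $W_v+\partial\sigma$. This preserves~\eqref{e:wall} and keeps $W_v$ inside the current complex. The walls of discs never change, as their faces lie in no $d$-face. From now on, $W_v$ is the wall at the moment when all $d$-faces are gone. It is nonzero by~\eqref{e:wall}.

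Let $T(v)$ be the first later step that removes a face $\tau$ of $W_v$. This step collapses a pair $(\kappa(v),\tau)$. At that moment all of $W_v$ is present, and $\kappa(v)$ lies in just one of its faces. By~\eqref{e:wall}, $\kappa(v)$ is a key of $v$. In particular, $T$ is injective. We claim:
\begin{equation}\label{e:order}
\text{if $v'\ne v$ and a face of $W_{v'}$ contains $\kappa(v)$, then $T(v')<T(v)$.}
\end{equation}
Indeed, $\kappa(v)\notin S_{v'}$, so at least two faces of $W_{v'}$ contain $\kappa(v)$. One of them must have been removed before step $T(v)$.

Order the events by $T$. By~\eqref{e:order} and (R1)--(R3), the requirements of links, wires and disjunctions hold.

It remains to consider a choice $\chi=(p\to q,q')$ and an address $a$. Let $x,y$ be the tips of $q,q'$, and let $e$ be an edge of $E_\chi$ containing $o_0$. Let $\eta$ be the union of the short arcs of the loops $a_1,\dots,a_k$. Put
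\[
\tau_x=\{x\}\cup e\cup\eta,\qquad \tau_y=\{y\}\cup e\cup\eta.
\]
The only $d$-face of $K$ containing either of them is $\tau_x\cup\tau_y$. Hence the boundary of any $d$-chain contains both or neither. The wall of $(E_\chi,a)$ initially contained exactly one of them, so it still does.

Suppose that it contains $\tau_x$; the other case is the same with $q'$ in place of $q$. The face $\tau_x$ contains the short key of $(q,a)$. Write $\kappa(q,a)=e_0\cup\dots\cup e_k$. There are three cases.
\begin{itemize}
\item If $\kappa(q,a)$ is the short key, then $T(p,a)<T(E_\chi,a)<T(q,a)$ by (R4) and~\eqref{e:order}.
\item If $e_0$ is on the long arc, then $T(p,a)<T(q,a)$ by (R4) and~\eqref{e:order}.
\item If $e_i$ is on the long arc for some $i\ge1$, we apply~\eqref{e:order} along the four arrows of (R2) for the guard wire $(p\to q;\,i,\mathrm{id})$. Again $T(p,a)<T(q,a)$.
\end{itemize}
So the requirement of $\chi$ holds, and we have a schedule.

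\heading{Contractibility.}
Let $k\ge1$. Perform Step 1 keeping arbitrary targets, and call the result $K'$. Let $K_1$ be the union of $K_0$ and the blocks of the nodes. By Step 5, $K_0$ is collapsible, and the sheets and the blocks of nodes are brittle. So $K'$ has a removal sequence whose critical faces are one vertex and faces of dimensions $d-2\ge3$ and $d-1$. Hence $K'$ is simply connected~\cite{For98}.

Now use integer coefficients. By brittleness, $H_*(K_1,K_0)$ is free and concentrated in degree $d-2$, with a basis formed by the oriented joins of the loops of the nodes. Similarly, $H_*(K',K_1)$ is free and concentrated in degree $d-1$, with a basis formed by the oriented sheets. Every listed arc is traversed once in each direction. Thus the connecting homomorphism maps the class of the sheet of $v$ to the class of $v$, up to sign, and it is an isomorphism. Therefore $K'$ is acyclic, and $K$ is contractible.\qed

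\section{Collapsing sequences}\label{s:sequences}

Here we supply the postponed proofs.

\begin{proof}[Proof of Lemma~\ref{l:product}]
Replace each pair $(\tau_j,\sigma_j)$ in the list for $U$ by the pairs $(\tau_j\cup\eta,\sigma_j\cup\eta)$, where $\eta$ runs through $V$ in order of nonincreasing size. This shows that $U*V$ is erasable.

For the second claim, let $\tau\in U$ and $\eta\in V$ have maximum size. First list the pairs of $\{\tau\}*(V\setminus\{\eta\})$, and then those of $(U\setminus\{\tau\})*V$. Both families are erasable by the first claim, and no member of the second contains a member of the first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:panel}~(2)]
A loop without one edge is a path, which collapses to $o$.

The faces in a disc have the same inclusions as the interior faces of the $2$-disc before gluing. Remove any triangle from this $2$-disc. Collapse the other triangles through interior edges, following a spanning tree of the dual graph rooted at the removed triangle. What remains is a connected graph of Euler characteristic $0$ that contains the boundary cycle. It is this cycle with trees attached, so it collapses to the cycle.
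\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:panel}~(3)]
The cone at $x$ has the same inclusions as the loop $E$, so it is brittle. The other faces of the switch are those containing $y$, and they form an open subfamily. We list the pairs $(\{y\}\cup e,\{x,y\}\cup e)$, first for the four edges $e$ of $E$ and then for its three non-base vertices. The last pair is $(\{x,y\},\{x,y,o\})$.
\end{proof}

\section{Lower bounds}

Let $L\in\NTIME(f)$ for a time-constructible $f(\ell)\ge\ell$. The standard simulation gives a one-tape machine $M$ that never moves left of its first cell, and a bound $f'=O(f^2)$ with $f'(\ell)\ge\ell$, such that the following holds. On $w\in L$, some run accepts within $f'(\ell)$ steps and then moves right forever. On $w\notin L$, every run halts within $f'(\ell)$ steps. If $m^r>f'(\ell)$, Propositions~\ref{p:tiling} and~\ref{p:real} give a graph $G$ with
\begin{equation}\label{e:size}
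n=O(m^3(\ell+r)),\qquad \dim\Cl(G)\le4r+3,
\end{equation}
such that $\Cl(G)$ is contractible, and is collapsible if and only if $w\in L$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $L\in\mathrm{NEXP}$, take $m=2$ and $r$ polynomial in $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:time}]
We use the nondeterministic time hierarchy theorem~\cite{SFM78,Zak83}: if $f_2$ is time-constructible and $f_1(\ell+1)=o(f_2(\ell))$, then $\NTIME(f_2)\not\subseteq\NTIME(f_1)$.

For item 1, take $L\in\NTIME(2^\ell)\setminus\NTIME(2^{\ell/2})$, $m=2$ and $r=2\ell+O(1)$. By~\eqref{e:size}, $n\le c\ell$ for a constant $c$. An algorithm with $\varepsilon\le1/(2c)$ would put $L$ into $\NTIME(2^{\ell/2})$.

For item 2, membership in NP holds because there are polynomially many faces. A 3-CNF formula gives a circuit with $k=0$: take a choice for each variable, form the clauses by disjunctions, and link them to $g$. By Lemma~\ref{l:circuit} and Proposition~\ref{p:real}, we obtain a clique complex of dimension at most $3$ that is collapsible if and only if the formula is satisfiable.

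For large $d$, put $j=\lfloor(d-7)/8\rfloor$ and take $L\in\NTIME(\ell^j)\setminus\NTIME(\ell^{j-1})$. For large $\ell$ we may use $m=\ell$ and $r=2j+1$. Then $n=O(\ell^4)$, the dimension is at most $d$, and the graph is computed in time $O(\ell^{c'})$ with $c'$ independent of $d$. An algorithm with $\varepsilon\le1/40$ would decide $L$ in nondeterministic time $O(\ell^{c'}+\ell^{d/10})$. This is $O(\ell^{j-1})$ when $d$ is large, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:morse}]
Take the program $P$ from the proof of Theorem~\ref{t:main}, with $r\ge\ell$. Add $r$ pairs of \emph{twin} registers that no instruction uses. Only guard wires act on them, so every part in their panels has a well-defined digit: $s$ for the parts $s$, $s^\rho$, $B_{\rho,s}$ and $F_{\rho,s}$. Declare parts of twin panels incompatible if their digits differ.

Properties (P1)--(P3) are preserved, and $n=O(r)$. The nodes and gates split into $2^r$ \emph{copies} according to the digits of the twins, and all coverings stay within a copy. If $P$ has a schedule, we use it in every copy and collapse the complex as in Section~\ref{s:collapse}.

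Conversely, consider a removal sequence with fewer than $2^r$ critical faces, and define the walls as before. Deleting a critical $d$-face does not affect them. If we omit one vertex from a $d$-face, then in each pair of twin panels at least one edge survives, and it determines the digit. So $d$-faces from different copies share no $(d-1)$-face. By induction on the replacements, each face of a wall lies in a block of its copy or in a $d$-face of its copy. Consequently, walls from different copies are disjoint.

Some copy therefore has no critical face in its walls. For its nodes $v$, step $T(v)$ is a collapse, and the argument of Section~\ref{s:collapse} gives a schedule of $P$. So if $P$ has no schedule, every Morse matching has at least $2^r=2^{\Omega(n)}$ critical faces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formats}~(1)]
Let $L$ be 3-SAT, $m=2$ and $r=O(\log\ell)$. In the proof of Proposition~\ref{p:tiling}, replace the decision tree for $\theta$ by links $(\theta^-\to\theta^*)$ and $(\theta^*\to g)$ with a fresh state $\theta^*$. The program now has size $O(r)$. Add to $J_0$ a second disc $A'_{\theta^*}$ with entry $\theta^*$ and an empty list, compatible with the plain loops.

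For each address $a$, delete the block of $(A'_{\theta^*},a)$ if $\theta$ is forbidden at $a$, and the block of $(A_{\theta^*},a)$ otherwise. These blocks are open, so a complex remains, although it need not be flag. Every node again has exactly one gate, and $K_0$ is intact. The covering (R1) for $(\theta^*\to g)$ is present exactly where $\theta$ is forbidden. Lemma~\ref{l:circuit} and Section~\ref{s:collapse} apply unchanged, with this link imposed only at those addresses.

The complex is thus collapsible if and only if the formula is satisfiable. It has $n=O(\log\ell)$ vertices, so its characteristic vector can be written in polynomial time. An algorithm with running time $2^{2^{o(n)}}$ would solve 3-SAT in time $2^{\ell^{o(1)}}$, contrary to the exponential time hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formats}~(2)]
We use Alexander duality, as in~\cite{KSS84,AS16}. Let $G$ be a non-complete graph on $V$, and let $D(G)$ consist of the complements of the subsets of $V$ that are not cliques. Its facets are the complements of the non-edges, and $2^V\setminus D(G)$ consists of the complements of the cliques. Taking complements and reversing the list of pairs preserves erasability. So $2^V$ collapses to $D(G)$ if and only if $\Cl(G)$ is collapsible, and Theorem~\ref{t:main} applies.
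\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formats}~(3)]
Let $M$ be a deterministic polynomial-space machine with tape alphabet $\Sigma$ that halts on $w$ in fewer than $m^r$ steps, where $r$ is polynomial in $|w|$. We build a program consisting only of wires. Its registers hold the tape and an $r$-digit counter. Its \emph{main states} are the pairs of a state of $M$ and a head position.

From a non-halting main state, wires on the register under the head perform a step of $M$, unless the step would leave the tape. An increment as in Proposition~\ref{p:tiling}, without the link, then advances the counter and leads to the next main state. From an accepting main state, a chain of wires resets all registers to their initial values and leads to the initial main state.

Each event is thus directly required to precede at most one event, through at most one wire. A cycle of requirements must pass through a reset, since otherwise the counter only grows. After a reset it follows the run on $w$. Hence there is a cycle if and only if $M$ accepts $w$.

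Construct the graph $G$ as before, with one change: instead of traversing both arcs of a listed loop back and forth, a disc walks once around this loop. The proof of Lemma~\ref{l:panel} and Steps 1--5 are unaffected. If $M$ rejects, there is a schedule, and $\Cl(G)$ is collapsible.

In place of~\eqref{e:wall} we now have $\partial W_v=S_v+\sum_{v'}S_{v'}$, where $v'$ runs over the nodes whose keys $v$ covers. If $M$ accepts, let $Z$ be the set of nodes reachable by arrows of (R2) from a cycle of events. It consists of one directed cycle and some nodes $([\rho],a)$ that cover nothing. Each node of $Z$ is covered by exactly one node of $Z$. So $\sum_{v\in Z}W_v$ is a nonzero $(d-1)$-cycle. There are no switches and hence no $d$-faces, so $\Cl(G)$ is not $\Z_2$-acyclic.

Finally, let $K^*$ be the union of $2^V$ and a cone over $D(G)$ with a new apex. It has $O(|V|^2)$ facets. If $\Cl(G)$ is collapsible, then $K^*$ collapses to the cone by the previous proof, and then to a point. Moreover, $\widetilde H_*(K^*)\cong H_*(2^V,D(G))$, and the chain complex of this pair is the augmented cochain complex of $\Cl(G)$ with degrees reversed. If $\Cl(G)$ is not $\Z_2$-acyclic, neither is $K^*$. So $K^*$ is collapsible if and only if $M$ rejects, and PSPACE is closed under complement.
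\end{proof}

\section{Conclusion}\label{s:conclusion}

We have determined the complexity of collapsibility for clique complexes, together with the running time up to a constant in the exponent. We made no attempt to optimize that constant.

\heading{Complexes given by minimal non-faces.}
The minimal non-faces of $\Cl(G)$ are the non-edges of $G$. So the problem is NEXP-complete for this input as well.

\heading{Complexes given by facets.}
Here Theorem~\ref{t:formats} leaves a gap between PSPACE-hardness and membership in NEXP. Our proof of Theorem~\ref{t:main} does not carry over directly. It relies on exponentially many covered keys, each of which has a disconnected link. A face with a disconnected link is the intersection of two facets, so a complex with few facets has few such faces.

\begin{question}
Is it NEXP-complete to decide whether a complex given by its facets is collapsible?
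\end{question}

\end{document}
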